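\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Reflection-positive state of pions in the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nucleon in the linear sigma model with no ansatz for the
$p$-wave pion state, for given quark and sigma profiles and a radial cutoff.
The model has a positivity under the exchange of spin and isospin which
survives the pion self-interaction. It implies, at every coupling strength,
that the lowest nucleon state is unique and that its pion field prefers the
winding of the hedgehog at every radius. This state lies strictly below the
quasi-coherent state, the coherent pair state and every projected hedgehog,
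and we bound the difference from below at strong coupling. The quasi-coherent
solution is an equal mixture of opposite windings and is unstable in first
order. It is not a topologically distinct excitation.
\end{abstract}

\maketitle

\section{\label{sec1}INTRODUCTION}

In chiral quark models the pion cloud is responsible for a large part of the
binding and of the static moments of the nucleon. The cloud is coupled strongly
both to the quarks and to itself. When its self-interaction is neglected,
strong and intermediate coupling approximations \cite{Pa42,To47} and numerical
solutions \cite{Sc65} have long been available.

In the linear sigma model the cloud has been described by trial states built
from coherent states. The hedgehog solves the mean-field equations \cite{Go85},
and it has been projected on good spin and isospin \cite{Gol85,Bi86} and then
generalized \cite{Fi88}. The coherent pair approximation (CPA) avoids the
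hedgehog \cite{Bo81,Go88,Al99}. As far as we know, the generalized hedgehog is
still the best of these states. It violates a virial relation for the pion
field by 6\%, against 149\% for the CPA \cite{Al99}. Later applications
continue to use the projected hedgehog or the CPA \cite{later}.

Morishita and Arima \cite{Mo03} used the quasi-coherent state (QCS) of
Ref.~\cite{Er81}, with no correlation between space and isospace. For the
coupling $G=5$ and $m_\sigma=700$ MeV they obtained a nucleon mass of 1113 MeV,
close to their CPA value of 1093 MeV. For $m_\sigma=1200$ MeV they obtained
1215 MeV, far above the 938 MeV of Ref.~\cite{Fi88}. They ascribed this gap to
the topology of the pion field and proposed that their solution is a nucleon
resonance.

A comparison of trial states, however, cannot decide such a question. It does
not tell us which topology the true ground state has, or whether a solution of
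higher energy belongs to a separate sector.

In this paper we keep the valence quarks, the coherent sigma field and the
$p$-wave pions of these works, and leave the pion state completely free. We
prove that the lowest nucleon state is unique, determine the sign of its
winding, and show that it is lower than every projected coherent state. The
results are exact at all couplings, both for the single radial mode of
Refs.~\cite{Go88,Al99,Mo03} and for the whole $p$-wave field on a radial
lattice. We do not compute a new mass in MeV.

The idea is taken from Lieb's spin-reflection positivity \cite{Li89}, with spin
and isospin in place of the two spin directions of the electron. That method
has been extended to electron-phonon systems \cite{Fr95,Mi14} and to lattice
bosons \cite{We25}, and uniqueness proofs by invariant cones are older
\cite{Fa72}. What we add is a cone adapted to a boson carrying both spin and
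isospin indices, which its repulsive quartic interaction leaves invariant. The
closest exact result for a static source known to us is the recent ordering of
levels for one mode of a charged scalar field \cite{Iw26}, obtained by a
different method.

Section~\ref{sec2} defines the positive states. In Sec.~\ref{sec3} we reduce
the Hamiltonian and state the results, which are derived in Sec.~\ref{sec4}. In
Sec.~\ref{sec5} we compare the exact state with the QCS, the CPA and the
hedgehog. Section~\ref{sec6} contains a summary and the remaining problems.

\section{\label{sec2}REFLECTION-POSITIVE STATE}

The $p$-wave pion field is described by a real $3\times3$ matrix \cite{Pa42},
\begin{equation}
 \pi_a(\mathbf r)=\sqrt{\frac{3}{4\pi}}\,\frac1r\sum_i\hat r_iX_{ia}(r).
\end{equation}
The map $\hat{\mathbf r}\to\bm\pi/|\bm\pi|$ has the degree
$\operatorname{sgn}\det X(r)$, which we call the winding at the radius $r$. If
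the sigma field changes sign once, the winding at its zero is the $\pi_3(S^3)$
winding number of $(\sigma,\bm\pi)$, up to the convention for the orientation.
This is seen by counting the preimages of a point with $\sigma=0$.

We shall work with finitely many matrices $X_1,\dots,X_L$, and write
\[
 X\cdot Y=\sum_{ia}X_{ia}Y_{ia},\qquad \rho_s^2=|X_s|^2=X_s\cdot X_s,\qquad
 (\cof X)_{kc}=\tfrac12\epsilon_{kij}\epsilon_{cab}X_{ia}X_{jb}.
\]
A function of $\rho_1,\dots,\rho_L$ alone is called radial.

The spin-isospin wave function of a quark, multiplied on the right by
$i\tau_2$, is a $2\times2$ matrix $q$ on which $\sigma_i\tau_a$ acts as
$q\to-\sigma_iq\sigma_a$. A state of three quarks and pions is therefore an
$8\times8$ matrix function $\Psi(X)$, with
$\langle\Phi,\Psi\rangle=\int dX\tr\Phi^\dagger\Psi$. Physical states are
invariant under conjugation by permutations of the quarks, and $\cS$ denotes
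the average over these conjugations. The pion couples through the Hermitian
operator
\begin{equation}
 \Gamma(X)\Psi=\sum_{n=1}^3\sum_{ia}X_{ia}\,\sigma_i^{(n)}\Psi\sigma_a^{(n)} .
\end{equation}

Choose labels $s_1,\dots,s_k$, with repetitions allowed, and two tensors $A$
and $B$ of rank $k$ whose components are vectors in $\mathbb C^8$. We define
\begin{equation}
 [A,B]=\sum (X_{s_1})_{i_1a_1}\cdots(X_{s_k})_{i_ka_k}\,
 A_{i_1\dots i_k}B^\dagger_{a_1\dots a_k}.
 \label{bracket}
\end{equation}
A space rotation acts only on $A$, regarded as a tensor with three spinor and
$k$ vector indices. An isospin rotation acts in the same way only on $B$.

We call $R\,[A,A]$ an elementary state if $R\ge0$ is radial, bounded and of
compact support. The \emph{positive states} are the finite sums of elementary
states and their limits in norm. They form a closed convex cone $\cC$.

If the components of a tensor $C$ are numbers, Eq.~(\ref{bracket}) gives a
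scalar $[C,C]$. Sums of such scalars are called positive polynomials. This does
not mean that their values are positive. The three examples that we need are
\begin{equation}
 X_s\cdot X_{s'},\qquad \det X_s,\qquad |\cof X_s|^2,
 \label{examples}
\end{equation}
with $C=\delta_{ij}$, $\epsilon_{ijk}/\sqrt6$ and
$\frac12\sum_k\epsilon_{kij}\epsilon_{ki'j'}$, respectively.

The positive states obey five rules.

(i) The product of $[A,A]$ with a positive polynomial or with $\Gamma(X_s)$ is
a sum of terms $[A',A']$. Here $A'=C\otimes A$ in the first case and
$A'_{i\,i_1\dots i_k}=\sigma_i^{(n)}A_{i_1\dots i_k}$ in the second.

(ii) Averaging over the direction of one matrix in $\mathbb R^9$ preserves
positivity. Indeed, the average of $X_{i_1a_1}\cdots X_{i_ka_k}$ vanishes for
odd $k$. For even $k$ it is a positive multiple of
$\rho^k\sum\prod\delta_{ii'}\delta_{aa'}$, summed over all pairings, and each
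pairing contracts the two arguments of the bracket in the same way.

(iii) We have $\tr([A,A]^\dagger[B,B])=[C,C]$ with $C_{II'}=A_I^\dagger B_{I'}$,
where $I$ and $I'$ are multi-indices. By (ii),
$\langle\Phi,\Psi\rangle\ge0$ for all $\Phi,\Psi\in\cC$.

(iv) Every matrix polynomial is a linear combination of brackets, and
$[A,B]=\frac14\sum_{n=0}^3i^n[A+i^nB,A+i^nB]$. Hence $\cC$ spans a dense
subspace. Let $\cH_j$ be the closed span of the states $\cS R[A,B]$ in which
$A$ and $B$ both have spin $j$ and third component $j$. It contains one member
of each multiplet with $J=T=j$. The projector on $\cH_j$ treats both arguments
alike and preserves $\cC$. Thus $\cC_j=\cC\cap\cH_j$ spans a dense subspace of
$\cH_j$.

For $j=1/2$ and $3/2$ the bare baryon is $N_j=\sum_\chi\chi\chi^\dagger$, where
$\chi$ runs over an orthonormal basis of the vectors in $\mathbb C^8$ with spin
$j$ and third component $j$. Up to a factor it is the only constant physical
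matrix with these quantum numbers. Let $\Gamma_k$ be the product of
$\Gamma(X_{s_1}),\dots,\Gamma(X_{s_k})$, summed over all orders of the factors.
It is Hermitian.

(v) If $A$ has spin $j\le3/2$ and third component $j$, there is a $c>0$ such
that
\begin{equation}
 R\,\Gamma_kN_j-c\,\cS R[A,A]\in\cC_j .
 \label{dominate}
\end{equation}

To see this, expand $\Gamma_kN_j=\sum_w[w,w]$. Each tensor $w$ is obtained from
a vector $\chi$ by applying $\sigma_{i_1}^{(n_1)},\dots,\sigma_{i_k}^{(n_k)}$ in
some order. It is enough to show that the $w$ span all tensors with the quantum
numbers of $A$, for then $\sum_w|w\rangle\langle w|-c|A\rangle\langle A|$ is a
positive matrix for small $c$.

Let $B\ne0$ be such a tensor, with $k\ge1$. The contraction
$\sum_i\sigma_i^{(n)}B_{\dots i\dots}$ vanishes only if this vector index and
the $n$th quark are coupled to spin $3/2$. Suppose that all these contractions
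vanish, and write each vector index as a symmetric pair of spinor indices. Then
$B$ is symmetric under the exchange of any of them with any quark index. It is
therefore totally symmetric and has spin $k+3/2>j$, a contradiction. Hence some
contraction is nonzero, and it has the same quantum numbers as $B$. After $k$
such steps we reach a nonzero vector in $\mathbb C^8$. This means that $B$ is
not orthogonal to all the $w$, and Eq.~(\ref{dominate}) follows.

\section{\label{sec3}HAMILTONIAN AND NUCLEON STATE}

We start from the normal-ordered Hamiltonian with the density
\begin{eqnarray}
 &&\psi^\dagger(-i\bm\alpha\cdot\nabla)\psi
 +G\bar\psi(\sigma+i\gamma_5\bm\tau\cdot\bm\pi)\psi
 +\tfrac12\left[P_\sigma^2+(\nabla\sigma)^2+\bm P_\pi^2+(\nabla\bm\pi)^2\right]
 \nonumber\\
 &&\qquad+\frac{\lambda^2}{4}(\sigma^2+\bm\pi^2-\nu^2)^2-m_\pi^2f_\pi\sigma .
\end{eqnarray}
As in Refs.~\cite{Fi88,Go88,Mo03}, the three quarks occupy an $s$-wave orbital
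with upper and lower components $u(r)$ and $v(r)$, and the sigma meson is in a
coherent state with the profile $\sigma(r)$. These functions are arbitrary but
fixed. In particular they may be those of any earlier self-consistent solution.

The average of $(\hat{\mathbf r}^TM\hat{\mathbf r})^2$ over directions is
$[(\tr M)^2+2\tr M^2]/15$, and $\tr M^2=\rho^4-2|\cof X|^2$ for $M=XX^T$. Apart
from a constant, the $p$-wave pions are thus governed by
\begin{eqnarray}
 \int dr:\Big\{&&\!\!\!\tfrac12|P|^2+\tfrac12|X'|^2
 +\Big[\frac1{r^2}+\frac{\lambda^2}{2}(\sigma^2-\nu^2)\Big]\rho^2
 \nonumber\\
 &&+\frac{3\lambda^2}{80\pi r^2}\left(3\rho^4-4|\cof X|^2\right)
 -g(r)\Gamma(X)\Big\}: ,
 \label{field}
\end{eqnarray}
where $P$ is conjugate to $X$ and $g(r)=\pm4G\sqrt{\pi/3}\,r\,uv$. The sign is
reversed by $X\to-X$. We choose it so that the couplings $g_s$ below are
positive, and the hedgehog solution then has the winding $+1$.

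We cut off Eq.~(\ref{field}) in either of two ways. The first is to put all
pions in one radial mode with nonzero coupling to the quarks, as in
Refs.~\cite{Go88,Al99,Mo03}. Then $L=1$, $X=b+b^\dagger$ and
$b=X/2+\partial/\partial X$. The free pion energy is
$\omega(-\Delta+\rho^2/4-9/2)$, where $\omega$ is the mean energy of the mode
and $\Delta$ is the Laplacian in $\mathbb R^9$. The trial states of those
references lie in this space, with their energies unchanged.

The second way is a radial lattice $r_s=sa$, $s=1,\dots,L$, with arbitrary $a$
and $L$. It includes the radial excitations of the pions. In this case we
assume that $uv$ is nonzero and of one sign, as for a nodeless orbital.

Normal ordering changes only the constant and the coefficient of $\rho_s^2$,
the only quadratic invariant of $X_s$. In both cases we obtain
\begin{eqnarray}
 H&=&K+V-U,\qquad K=-\sum_s\mu_s\Delta_s,\qquad
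 V=\sum_s\left(3\Lambda_s\rho_s^4+\kappa_s\rho_s^2\right),\nonumber\\
 U&=&\sum_s\left[4\Lambda_s|\cof X_s|^2+g_s\Gamma(X_s)\right]
 +\eta\sum_{s<L}X_s\cdot X_{s+1},
 \label{H}
\end{eqnarray}
with $\mu_s,\Lambda_s,g_s>0$, $\eta\ge0$ and real $\kappa_s$. The essential
point is that the repulsion $V$ is radial, while all other potential terms are
covered by rule (i) and enter with a minus sign. Diagonalizing $X$ by rotations
gives
\begin{equation}
 |\cof X|^2\le\rho^4/3,\qquad \|\Gamma(X)\|\le3\sqrt3\,\rho .
 \label{bounds}
\end{equation}
Thus $V-U$ grows quartically, and $H$ is bounded below with a discrete
spectrum. We denote its lowest level with spin $J$ and isospin $T$ by $E(J,T)$,
and put $E_N=E(\frac12,\frac12)$.

The earlier trial states are superpositions of static coherent states,
\begin{equation}
 \Psi(X)=e^{-Q(X)}\int dm(F)\,\exp\sum_sF_s\cdot X_s,\qquad
 Q=\frac14\sum_{ss'}(D^{-1})_{ss'}X_s\cdot X_{s'} .
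 \label{trial}
\end{equation}
Here $D$ is the covariance of the free vacuum, with $D=1$ for one mode, and $m$
is a finite matrix-valued measure with compact support in the real matrices
$F_s$. We call $\Psi$ a \emph{projected coherent state} if all the products
$F_s\cdot F_{s'}$ are constant on the support. This class contains the QCS, the
CPA, the hedgehog and the generalized hedgehog, with any quark spin-isospin
state and any mixing of the projected components. We write $E[\Psi]$ for the
mean energy of $\Psi$.

Our results hold for all the parameters allowed in Eq.~(\ref{H}). In (A) and
(B), $j=1/2$ for the nucleon and $j=3/2$ for the delta.

(A) \emph{The lowest level in $\cH_j$ is nondegenerate. Its eigenvector
$\Psi_j$ is a positive state, and $\langle\Psi_j,\Phi\rangle>0$ for every
nonzero $\Phi\in\cC_j$. Consequently, for every such $\Phi$,}
\begin{equation}
 \Psi_j=\lim_{t\to\infty}e^{-tH}\Phi\,/\,\|e^{-tH}\Phi\| .
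 \label{limit}
\end{equation}

(B) \emph{Let $p_s(X)$ be the probability density of $X_s$ in $\Psi_j$,
averaged over space and isospace rotations. Then $p_s(X)\ge p_s(-X)$ for
$\det X>0$, and the winding $+1$ has a probability strictly greater than $1/2$
for every $s$.}

(C) \emph{Every nucleon state of the form (\ref{trial}) has $E[\Psi]>E_N$. Let
the $g_s$ tend to infinity in fixed ratios, with the other parameters fixed,
and put $y_s=(9\sqrt3\,g_s/20\Lambda_s)^{1/3}$ and $y=\max y_s$. Then,
uniformly over all projected coherent states,}
\begin{equation}
 E[\Psi]-E_N\ \ge\ \frac{10}{3}\sum_s\Lambda_sD_{ss}\,y_s^2-O(y).
 \label{gap}
\end{equation}

(D) \emph{$2E(J,T)\ge E(J,J)+E(T,T)$. In particular, the lowest energy of $H$
is attained with $J=T$.}

\section{\label{sec4}CALCULATION}

For bounded operators we write $M\succeq M'$ if $M-M'$ maps $\cC$ into itself.
Such inequalities between operators $\succeq0$ may be multiplied, and they
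survive strong limits. All Hamiltonians below have locally bounded potentials
which are bounded below. They are essentially self-adjoint on $C_c^\infty$, and
the Trotter formula
$e^{-t(M+M')}=\lim_n(e^{-tM/n}e^{-tM'/n})^n$ holds strongly for the splittings
that we use \cite{RS}.

We first show that the evolution in imaginary time preserves positivity. The
kernel of $e^{-tK}$ is
\[
 c_t\,\gamma(X)\gamma(X')\exp\sum_s\frac{X_s\cdot X'_s}{2\mu_st},\qquad
 \gamma(X)=\exp\Big(-\sum_s\frac{\rho_s^2}{4\mu_st}\Big),
\]
with $c_t>0$. Apply it to an elementary state and expand the exponential of
$X_s\cdot X'_s$. The series converges in norm because the state has compact
support. By Eq.~(\ref{examples}) and rules (i) and (ii), used for the $2L$
matrices $X_s,X'_s$, every term is positive. Keeping only the first term we get
\begin{equation}
 e^{-tK}\succeq c_t|\gamma\rangle\langle\gamma|\succeq0,
 \label{heat}
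\end{equation}
where $|\gamma\rangle\langle\gamma|$ acts on the pion variables only.

Let $Z=R\,g_s\Gamma(X_s)$, where $0\le R\le1$ is radial with compact support.
Both $Z$ and $U-Z$ map elementary states to sums of elementary states. Since
$V$ is a radial scalar, the exponential series gives
$e^{-\tau(V-U)}\succeq e^{-\tau(V-Z)}\succeq0$. Put $H_0=K+V$. The Trotter
formula shows that $e^{-tH_0}\succeq0$, and together with the Dyson series in
the bounded operator $Z$ it yields
\begin{equation}
 e^{-tH}\succeq e^{-t(H_0-Z)}\succeq
 e^{-tH_0}+\int_0^tdt'\,e^{-(t-t')H_0}Ze^{-t'H_0} .
 \label{dyson}
\end{equation}
Both terms on the right preserve $\cC$.

Next we prove strict positivity in the following form. \emph{If
$\Theta\in\cH_j$ is an eigenvector of $H$ with $j\le3/2$, and
$\langle\Theta,\Phi\rangle\ge0$ for all $\Phi\in\cC_j$, then the set}
\[
 \cF=\{\Phi\in\cC_j:\ \langle\Theta,\Phi\rangle=0\}
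\]
\emph{contains only zero.}

The set $\cF$ is closed and invariant under $e^{-tH}$. If a sum of two elements
of $\cC_j$ lies in $\cF$, so does each of them. Hence, if $M$ preserves $\cF$
and $M\succeq M'\succeq0$ on $\cH_j$, then $M'$ preserves $\cF$. We use this
observation three times.

First, $\cF$ is invariant under multiplication by any bounded radial $R\ge0$,
since $\sup R\succeq R\succeq0$.

Second, it is invariant under both terms on the right of Eq.~(\ref{dyson}).
Dividing the integral by $t$ and letting $t\to0$, we find that it is invariant
under $Z$. By iteration it is invariant under $R\,\Gamma_k$ for every bounded
radial $R\ge0$ of compact support.

Third, by the Trotter formula it is invariant under
$\exp\{-t[H_0-\min(V,n)]\}$, since $\min(V,n)$ is bounded and radial. As
$n\to\infty$ these nonnegative generators converge to $K$ on its core
$C_c^\infty$, so the semigroups converge strongly \cite{RS}. Thus $\cF$ is
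invariant under $e^{-tK}$ and, by Eq.~(\ref{heat}), under
$|\gamma\rangle\langle\gamma|$.

Suppose now that $\cF$ contains $\Phi\neq0$. By (iii) and (iv), some
$\cS R[A,A]\in\cC_j$ has a strictly positive overlap with $\Phi$. Equation
(\ref{dominate}) then gives
\[
 \langle\gamma N_j,(R/\gamma)\Gamma_k\Phi\rangle
 =\langle R\,\Gamma_kN_j,\Phi\rangle>0 .
\]
The state $|\gamma\rangle\langle\gamma|(R/\gamma)\Gamma_k\Phi$ is therefore a
strictly positive multiple of $\gamma N_j$, and so $\gamma N_j\in\cF$. It
follows that $R\,\Gamma_kN_j\in\cF$ for every $R$ and every choice of labels.
By Eq.~(\ref{dominate}) again, all the states $\cS R[A,A]$ in $\cC_j$ belong to
$\cF$. They span a dense subspace of $\cH_j$, so $\Theta=0$, which is
impossible.

We can now derive (A). The projector on the lowest eigenspace in $\cH_j$ is
$\Pi=\lim_{t\to\infty}e^{-t[H-E(j,j)]}$, and it preserves $\cC_j$. Thus
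$\Pi\cC_j$ is the intersection of $\cC_j$ with this eigenspace. It is a closed
convex cone, it spans the eigenspace by (iv), and it contains no line by (iii).
The scalar product is real on its real span.

If this real span had dimension two or more, the cone would have a boundary
point $\Phi\ne0$. The normal $\Theta$ to a supporting hyperplane at $\Phi$
would be an eigenvector with $\langle\Theta,\Phi\rangle=0$ and
$\langle\Theta,\Phi'\rangle=\langle\Theta,\Pi\Phi'\rangle\ge0$ for all
$\Phi'\in\cC_j$. We have just excluded this. The level is therefore
nondegenerate, with a positive eigenvector. The choice $\Theta=\Psi_j$ gives
the strict overlap, and Eq.~(\ref{limit}) follows.

For (B), take first a finite sum of elementary states. By (ii) and (iii), the
density of $X_s$ is a sum of terms $R(\rho_s)[C,C](X_s)$ with $R\ge0$. The
average over rotations replaces $C$ by its $SO(3)$-invariant part. If
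$\det X>0$, write $X=OS$ with $O\in SO(3)$ and $S$ positive definite. For an
invariant $C$ of rank $k$,
\begin{equation}
 [C,C](X)=C^TS^{\otimes k}\bar C\ge0,\qquad [C,C](-X)=(-1)^k[C,C](X).
\end{equation}
Hence $p_s(X)\ge p_s(-X)$. Convergence of states in norm implies convergence of
their densities in $L^1$, so the inequality holds almost everywhere for
$\Psi_j$. Moreover, $(1+\rho_s^3)^{-1}\det X_s\,\Psi_j$ is a nonzero element of
$\cC_j$. By (A),
\begin{equation}
 \int_{\det X>0}dX\,\frac{\det X}{1+\rho^3}\,[p_s(X)-p_s(-X)]>0 .
\end{equation}
The inequality is thus strict on a set of positive measure, which proves (B).

For the first part of (C), suppose that a nucleon state (\ref{trial}) has the
energy $E_N$. It is then an eigenvector. Under the integral in
Eq.~(\ref{trial}), multiplication by $X_s$ is equivalent to the action of
$-\partial/\partial F_s$ on $m$. The Laplace transform is injective on
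distributions of compact support, so the Schr\"odinger equation becomes a
system of differential equations for $m$ with polynomial coefficients. Its
highest order is four, and its principal symbol is the scalar
\[
 \sum_s\Lambda_s\left(3|\xi_s|^4-4|\cof\xi_s|^2\right)
 \ge\frac53\sum_s\Lambda_s|\xi_s|^4 .
\]
The system is elliptic. Distribution solutions of a homogeneous elliptic system
with analytic coefficients are smooth and in fact real analytic \cite{Mo57}.
Since $m$ has compact support it must vanish, a contradiction. This argument
needs only a positive quartic form, so it is valid for any finite set of radial
modes. Taking the modes which occur in the generalized hedgehog, it applies to
that state without a lattice. Equation (\ref{gap}) is derived in
Sec.~\ref{sec5}.

Finally we obtain (D) by a Schwarz inequality, in the spirit of the QCD mass
inequalities \cite{We83}. Let $A$ and $B$ carry the same labels and have the
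spins $J\ne T$. Put $\Phi_{AB}=\cS R[A,B]$ and
$h_{AB}=\langle\Phi_{AB},e^{-tH}\Phi_{AB}\rangle\ge0$. The states $\Phi_{AA}$,
$\Phi_{BB}$, $\Phi_{AB}$ and $\Phi_{BA}$ lie in four different spin-isospin
channels. For real $z$, rule (iii) gives
\begin{equation}
 0\le\langle\Phi_{A+B,A+B},e^{-tH}\Phi_{A-zB,A-zB}\rangle
 =h_{AA}+z^2h_{BB}-z(h_{AB}+h_{BA}).
\end{equation}
Therefore
$h_{AB}\le2\sqrt{h_{AA}h_{BB}}\le\text{const}\times e^{-t[E(J,J)+E(T,T)]/2}$.
The $\Phi_{AB}$ span a dense subspace of the channel $(J,T)$, so one of them
overlaps its lowest level. Letting $t\to\infty$ proves (D).

\section{\label{sec5}DISCUSSION}
\begin{center}
 a. \ Positive state and quasi-coherent state
\end{center}

We take one radial mode and drop the index $s$. Let $N$ be the normalized bare
nucleon. Both the QCS and the CPA solutions have the form
\begin{equation}
 \Psi=\phi N+\Gamma(Y)N,\qquad
 \phi=\alpha\,e^{-\rho^2/4}\Av e^{F\cdot X},\qquad
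 Y=\beta\,e^{-\rho^2/4}\Av Fe^{F\cdot X}.
 \label{qcs}
\end{equation}
For the real distribution of Ref.~\cite{Mo03}, $F_{ia}=f\,n_ie_a$ with $f>0$,
and $\Av$ is the average over two independent unit vectors $\mathbf n$ and
$\mathbf e$. For the CPA it is the average over the sphere $|F|=f$ in
$\mathbb R^9$, and the coherence parameter is $f^2$. The function $\phi$ is
even in $X$, and $Y$ is odd.

Those works allow separate coefficients for the nucleon and delta cores in the
second term. The two components have the same diagonal energy and do not mix,
and only the combination $\Gamma(Y)N$ is coupled to $\phi N$. Their lowest
solution is therefore of the form (\ref{qcs}).

Rotate $X$ to $\operatorname{diag}(x_1,x_2,x_3)$. Both averages are invariant
under the reversal of any row or column of $F$. Hence $Y$ is diagonal, and
\begin{equation}
 Y_{11}=\beta e^{-\rho^2/4}
 \Av\left[F_{11}\sinh(F_{11}x_1)\cosh(F_{22}x_2)\cosh(F_{33}x_3)\right]
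 \label{Y}
\end{equation}
has the sign of $\beta x_1$, and similarly for $Y_{22}$ and $Y_{33}$.

Expectation values of invariant operators may be averaged over the four bare
nucleon states. Denoting this average by a bar, we show in the Appendix that
\begin{equation}
 \overline{\Gamma(X)}=0,\qquad
 \overline{\Gamma(X)\Gamma(Y)}=\tfrac{19}{3}X\cdot Y,\qquad
 \overline{\Gamma(Y)\Gamma(X)\Gamma(Y)}=30\,X\cdot\cof Y .
 \label{traces}
\end{equation}
The second relation and Eq.~(\ref{Y}) show that the lowest solution has
$\alpha\beta>0$, and we take $\alpha,\beta>0$. We draw four conclusions.

First, the averaged density $\phi^2+\frac{19}{3}|Y|^2$ is even in $X$. The QCS
and the CPA give the probability exactly $1/2$ to each of the windings $\pm1$,
whereas the true nucleon never does so, by (B). The classical field
$f\,n_ie_a$ does not define a third topological class. It vanishes on a great
circle and lies on the common boundary $\det X=0$ of the other two.

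Second, the balance between the windings is unstable. Consider
$\Psi_\tau=(1+\tau\det X)\Psi$. By Eq.~(\ref{traces}), all contributions to
$\langle\det X\,\Psi,(H-E[\Psi])\Psi\rangle$ vanish or have an odd integrand,
except the one with three factors of $\Gamma$. Thus
\begin{equation}
 \frac{dE[\Psi_\tau]}{d\tau}\bigg|_{\tau=0}
 =-\frac{60\,g}{\|\Psi\|^2}\int dX\,\det X\;(X\cdot\cof Y)<0 .
 \label{slope}
\end{equation}
The sign follows from Eq.~(\ref{Y}), since the integrand is
$x_1^2(x_2Y_{22})(x_3Y_{33})$ plus its cyclic permutations. The QCS and the CPA
are therefore not stationary once the two windings may have different weights,
whatever the values of $\kappa$ and $\Lambda$.

Third, the state (\ref{qcs}) is positive. Expand
$e^{F\cdot X}[\alpha+\beta\Gamma(F)]N$ and use rule (i), with $F$ as an extra
matrix. The CPA average preserves positivity by (ii). So does the QCS average,
which contracts both arguments of a bracket with the same tensor
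$\Av\mathbf n^{\otimes k}$. By (A), the QCS has a nonzero overlap with the true
nucleon. The energy decreases monotonically to $E_N$ along the path
$e^{-tH}\Psi$, so neither a barrier nor a selection rule separates the two
states. The topological argument of Ref.~\cite{Mo03} for a resonance thus
fails.

Fourth, the form (\ref{qcs}) limits the attraction which the pions can provide.
Equation (\ref{traces}) and
$\frac{38}{3}|\phi\,X\cdot Y|\le\sqrt{19/3}\,\rho\,(\phi^2+\frac{19}{3}|Y|^2)$
give
\begin{equation}
 |\langle\Gamma(X)\rangle|\le\sqrt{19/3}\,\langle\rho\rangle ,
 \label{weak}
\end{equation}
to be compared with the coefficient $3\sqrt3$ in Eq.~(\ref{bounds}). We
evaluate the resulting loss of binding below.

\begin{center}
 b. \ Positive state and hedgehog ansatz
\end{center}

For one mode the hedgehog is $e^{-\rho^2/4+f\tr X}$ times the unit $8\times8$
matrix, with $f>0$. It is positive, and so is its projection. Statement (B)
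shows that the winding which this ansatz assumes is the one favored by the
exact state, however weak the coupling. By (C), on the other hand, no
generalization of the ansatz within the class (\ref{trial}) reaches the exact
energy. We now estimate the difference.

For $z_s\ge0$ define the classical hedgehog energy
\begin{equation}
 \mathcal E(z)=\sum_s\left(\tfrac53\Lambda_sz_s^4+\kappa_sz_s^2
 -3\sqrt3\,g_sz_s\right)-\eta\sum_{s<L}z_sz_{s+1}.
\end{equation}
Its minimum lies in the interior and satisfies
$\frac{20}{3}\Lambda_s(z_s^3-y_s^3)=O(\max z_s)$. In the limit described in
(C), it is therefore at $z_s=y_s+O(1/y)$ for any fixed $\kappa_s$. Equation
(\ref{bounds}) gives $E_N\ge\min\mathcal E$. With the explicit nucleon state
(\ref{packet}) of the Appendix as an upper bound, we find
\begin{equation}
 E_N=\min\mathcal E+O(y)=-5\sum_s\Lambda_sy_s^4+O(y^2).
 \label{EN}
\end{equation}

A projected coherent state cannot follow this minimum closely, because
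projection does not reduce the radial fluctuation enough. We show in the
Appendix that every such state satisfies
\begin{equation}
 \langle\rho_s^4\rangle\ge\langle\rho_s^2\rangle^2
 +2D_{ss}\langle\rho_s^2\rangle .
 \label{variance}
\end{equation}
Put $z_s^2=\langle\rho_s^2\rangle$. From $K\ge0$, Eqs.~(\ref{bounds}) and
(\ref{variance}), and the Schwarz inequality, we obtain at all couplings
\begin{equation}
 E[\Psi]\ge\mathcal E(z)+\frac{10}{3}\sum_s\Lambda_sD_{ss}z_s^2 .
\end{equation}
The right side has the form of $\mathcal E$ with shifted $\kappa_s$, so its
minimum is also at $z_s=y_s+O(1/y)$. It is thus at least
$\min\mathcal E+\frac{10}{3}\sum_s\Lambda_sD_{ss}y_s^2-O(1)$. Together with
Eq.~(\ref{EN}) this proves Eq.~(\ref{gap}). The state (\ref{packet}) already
lies below all projected coherent states by this amount, which grows as
$g_s^{2/3}$.

The QCS and the CPA fail at the leading order. By Eq.~(\ref{weak}), their
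energies are bounded below by $\min\mathcal E$ with $3\sqrt3$ replaced by
$\sqrt{19/3}$. This minimum scales as the power $4/3$ of the coupling, so that
\begin{equation}
 \limsup_{g\to\infty}\frac{E[\Psi]}{E_N}\le
 \left(\frac{19}{81}\right)^{2/3}<0.39
 \qquad\text{(QCS and CPA).}
\end{equation}
Both miss more than 60\% of the pion binding energy in this limit, and for the
same reason. This is consistent with the finding of Ref.~\cite{Mo03} that they
are close to each other and far above the hedgehog.

\section{\label{sec6}SUMMARY AND PERSPECTIVES}

We have treated the $p$-wave pion cloud of the linear sigma model without a
trial form, keeping its full self-interaction. At every coupling the lowest
nucleon and delta states are unique and positive, and they favor the winding of
the hedgehog. The nucleon lies strictly below every projected coherent state,
including the generalized hedgehog. The QCS mixes the two windings equally and
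loses energy in first order when one of them is favored.

These results concern fixed quark and sigma profiles and a finite cutoff. The
Dirac sea and the other partial waves are omitted, as in the works with which
we compare. The gain (\ref{gap}) is a correlation energy which depends on the
cutoff, and it is not an estimate of the mass shift at $G=5$. Statements (A),
(B) and (D) and the instability (\ref{slope}) are unaffected by any counterterm
which keeps the form and the signs of Eq.~(\ref{H}).

Two problems remain. We have not proved that $j=1/2$ is the lowest of the
channels with $J=T$. We have also not located the excited nucleon states, and
genuine pionic excitations are not excluded. By (A) they cannot be positive
states, so a trial function for them should be chosen outside the cone $\cC$.

\appendix*
\section{}

We first derive Eq.~(\ref{traces}). Invariance under both rotation groups fixes
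the form of the three averages, and the constants follow from $X=Y=1$. In the
one-quark basis $q_0=1$, $q_k=i\sigma_k$, we have $\Gamma(1)=4n_0-3$, where
$n_0$ counts the quarks in $q_0$. The rotations act on the $q_\mu$ as $SO(4)$,
and the four bare nucleons are the cubic polynomials $q_\mu\sum_\nu q_\nu^2$. A
monomial has the squared norm $\prod_\mu n_\mu!$. The eigenvalues $9,5,1,-3$
thus have the mean weights $\frac18,\frac18,\frac18,\frac58$, and the first
three moments are $0$, $19$ and $90$. Since $X\cdot Y=X\cdot\cof Y=3$ for
$X=Y=1$, Eq.~(\ref{traces}) follows.

Next we derive Eq.~(\ref{variance}). The density of the state (\ref{trial}) is
\[
 e^{-2Q}\iint\tr[dm(F)^\dagger dm(F')]\,
 \exp\sum_{s'}(F_{s'}+F'_{s'})\cdot X_{s'} .
\]
Fix $s$, and define $\tilde F=\sum_{s'}D_{ss'}F_{s'}/D_{ss}$ and the positive
semidefinite matrix $\tilde D_{s's''}=D_{s's''}-D_{s's}D_{ss''}/D_{ss}$.
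Integrate over the other matrices and over the direction of $X_s$. Because the
products $F_{s'}\cdot F_{s''}$ are constant, the kernel in $F$ and $F'$ becomes
a positive constant times
\[
 e^{-\rho_s^2/2D_{ss}}
 \exp\Big(\sum_{s's''}\tilde D_{s's''}F_{s'}\cdot F'_{s''}\Big)
 \sum_nc_n\rho_s^{2n}\left(|\tilde F|^2+\tilde F\cdot\tilde F'\right)^n ,
\]
where $c_n>0$ and $|\tilde F|$ is constant. The coefficient of each power of
$\rho_s$ is a positive semidefinite kernel, being a product of such kernels.
The distribution of $\rho_s$ is therefore a mixture, with nonnegative weights,
of the distributions $\rho^{8+2n}e^{-\rho^2/2D_{ss}}d\rho$. Each of them
satisfies Eq.~(\ref{variance}) with equality, and convexity of the square gives
the inequality for the mixture.

Finally we prove the upper bound in Eq.~(\ref{EN}). Let $z$ minimize
$\mathcal E$. For $\det X_1>0$, let $O\in SO(3)$ be the rotation in the polar
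decomposition of $X_1$, and put $S_s=O^TX_s$. Choose $\Omega\in SU(2)$ with
$\Omega\sigma_a\Omega^\dagger=\sum_iO_{ia}\sigma_i$. With a fixed smooth
function $\zeta$ of compact support and $\zeta(0)=1$, we take for large $y$
\begin{equation}
 \Psi=\zeta\Big(y\sum_s\big|S_s-z_s\mathbf 1/\sqrt3\big|^2\Big)\,
 \overline{\Omega_{11}}\ \Omega\otimes\Omega\otimes\Omega .
 \label{packet}
\end{equation}
This is the form familiar from the strong coupling theory \cite{Pa42}, with a
width adapted to the quartic potential. It does not depend on the sign of
$\Omega$. Rotations in space and isospace change only the factor
$\overline{\Omega_{11}}$, so that $J=T=1/2$.

In the quark state $\Omega^{\otimes3}$ the mean value of $\Gamma(X_s)$ is
$3\tr S_s$. The mean value of $V-U$ at given $X$ is then a polynomial in the
$S_s$, which attains its minimum $\min\mathcal E$ at the center of the packet.
Its second derivatives are $O(y^2)$ on the support, whose radius is
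$O(y^{-1/2})$. The potential energy is thus $\min\mathcal E+O(y)$. On the
support the derivatives of $\Omega$ with respect to $X$ are $O(1/y)$, those of
the $S_s$ are $O(1)$, and the Jacobian is constant up to a factor $1+o(1)$. The
kinetic energy is therefore $O(y)$, which completes the derivation of
Eq.~(\ref{EN}).

\begin{thebibliography}{99}
\bibitem{Pa42} W. Pauli and S. M. Dancoff, Phys. Rev. \textbf{62}, 85 (1942).
\bibitem{To47} S. Tomonaga, Prog. Theor. Phys. \textbf{2}, 6 (1947).
\bibitem{Sc65} C. Schwartz, Phys. Rev. \textbf{137}, B212 (1965).
\bibitem{Go85} K. Goeke, J. N. Urbano, M. Fiolhais, and M. Harvey,
 Phys. Lett. B \textbf{164}, 249 (1985).
\bibitem{Gol85} B. Golli and M. Rosina, Phys. Lett. B \textbf{165}, 347 (1985).
\bibitem{Bi86} M. C. Birse, Phys. Rev. D \textbf{33}, 1934 (1986).
\bibitem{Fi88} M. Fiolhais, K. Goeke, F. Gr\"ummer, and J. N. Urbano,
 Nucl. Phys. \textbf{A481}, 727 (1988).
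\bibitem{Bo81} M. Bolsterli, Phys. Rev. D \textbf{24}, 400 (1981).
\bibitem{Go88} K. Goeke, M. Harvey, F. Gr\"ummer, and J. N. Urbano,
 Phys. Rev. D \textbf{37}, 754 (1988).
\bibitem{Al99} T. S. T. Aly, J. A. McNeil, and S. Pruess,
 Phys. Rev. D \textbf{60}, 114022 (1999), arXiv:hep-ph/9809473.
\bibitem{later} See, for example, arXiv:hep-ph/0009151 and arXiv:1109.5399 for
 the projected hedgehog, and arXiv:0808.2758 and arXiv:1507.02214 for the CPA.
\bibitem{Mo03} M. Morishita and M. Arima,
 \emph{Quasi-coherent state of pions in the nucleon}, arXiv:hep-ph/0307363.
\bibitem{Er81} K.-E. Eriksson, N. Mukunda, and B.-S. Skagerstam,
 Phys. Rev. D \textbf{24}, 2615 (1981).
\bibitem{Li89} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{Fr95} J. K. Freericks and E. H. Lieb,
 Phys. Rev. B \textbf{51}, 2812 (1995), arXiv:cond-mat/9407026.
\bibitem{Mi14} T. Miyao, \emph{Rigorous results concerning the
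 Holstein--Hubbard model}, arXiv:1402.5202; \emph{Quantum Griffiths
 inequalities}, arXiv:1507.05355.
\bibitem{We25} Z.-C. Wei and C. Zhao,
 \emph{Lieb's theorem for Bose Hubbard models}, arXiv:2506.10319.
\bibitem{Fa72} W. G. Faris, J. Math. Phys. \textbf{13}, 1285 (1972).
\bibitem{Iw26} N. Iwahara, \emph{Level ordering in the linear $E\otimes e$
 dynamic Jahn-Teller model}, arXiv:2610.38190.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
 Physics}, Vols. I and II (Academic Press, New York, 1972, 1975),
 Secs. VIII.7, VIII.8 and X.4.
\bibitem{Mo57} C. B. Morrey and L. Nirenberg,
 Commun. Pure Appl. Math. \textbf{10}, 271 (1957).
\bibitem{We83} D. Weingarten, Phys. Rev. Lett. \textbf{51}, 1830 (1983);
 T. D. Cohen and C.-K. Chow, arXiv:nucl-th/9811038.
\end{thebibliography}

\end{document}
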